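\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\PP}{\CC\langle Z\rangle}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A free Anders\'en--Lempert theorem]{A free Anders\'en--Lempert theorem and operator model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
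Popescu asked for large classes of free holomorphic maps which carry the operator model theory of the noncommutative ball $[B(\cH)^n]_1$, and of its varieties, to the image. The maps which do so on all smaller balls are the injective ones with polynomially convex images. For $n\geq3$ we prove that these are exactly the injective limits of free entire automorphisms of $B(\cH)^n$. The approximating automorphisms can be built from affine maps and one explicit map, and the approximation holds on every homogeneous noncommutative variety. The main step is to show that the Lie algebra of derivations of the free associative algebra on $n\geq 3$ generators is generated by the affine derivations and one cubic derivation.

As a consequence, for $n\geq3$, two $n$-tuples of matrices generate the same algebra if and only if they differ by a free entire automorphism. In contrast with the commutative theory, approximation by compositions of affine maps and overshears fails for $n=2$. For every $n\geq2$, there are injective free holomorphic maps of the ball along which the model theory does not transfer.
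\end{abstract}

\maketitle

\section*{Introduction}

Let $g=(g_1,\ldots,g_n)$ be an $n$-tuple of free holomorphic functions on the noncommutative ball
$$
[B(\cH)^n]_1:=\{X\in B(\cH)^n:\ \|X_1X_1^*+\cdots+X_nX_n^*\|<1\}.
$$
In \cite{Po-I} and \cite{Po-II}, Popescu set out to find large classes of maps $g$ whose images inherit the Sz.-Nagy--Foia\c s theory of row contractions. He obtained models, dilations, and Beurling and commutant lifting theorems under a sufficient condition on $g^{-1}$, the {\it model property}. Two questions remain. Does every injective $g$ qualify, at least on smaller balls, as it does for $n=1$ by Runge's theorem? If not, which maps qualify, and how are they constructed?

We answer the first question, negatively, for $n\geq2$, and the second for $n\geq3$. Let $\cG_n$ be the group generated by the invertible affine maps of $B(\cH)^n$ with scalar coefficients and the single automorphism
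$$
\Lambda(X_1,\ldots,X_n):=\Big(\sum_{k=0}^\infty\frac1{k!}X_2^kX_1X_3^k,\ X_2,\ldots,X_n\Big).
$$
Let $S=(S_1,\ldots,S_n)$ be the left creation operators on the full Fock space. Our main result states that, for $n\geq3$, the following are equivalent:
\begin{enumerate}
\item[(a)] $g(rS)$ generates the noncommutative disc algebra for every $r\in(0,1)$;
\item[(b)] $g(X)$ and $X$ have the same invariant subspaces for every $X$ in the ball;
\item[(c)] $g$ is injective and maps each closed ball of radius $r<1$ onto a polynomially convex set;
\item[(d)] $g$ is injective and is a limit of elements of $\cG_n$, uniformly on each ball of radius $r<1$.
\end{enumerate}
In particular, $\cG_n$ is dense in the group of all free entire automorphisms.

This is a free counterpart of the theorem of Anders\'en and Lempert \cite{AL} on Runge embeddings of starshaped domains in $\CC^n$. The results on injective free maps known to us are mostly rigidity theorems. For example, injective free polynomial maps have polynomial inverses \cite{Pa}, \cite{Au}, and the automorphisms of the ball are M\"obius maps \cite{Po-aut} (see also \cite{Sh}). To our knowledge, no dense subgroup of the group of free entire automorphisms has been described before.

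In Section 1, we prove the equivalence of (a), (b), and (c), for all $n$ and on all homogeneous noncommutative varieties. We call these conditions the {\it Runge property}. This part is elementary. It is related to Sarason's work on generators of $H^\infty$ \cite{Sa} and to the free Oka--Weil theorem of Agler and McCarthy \cite{AM}.

Section 2 contains the algebraic core. We show that, for $n\geq3$, the derivations of positive degree of the free algebra are generated by those of degrees $1$ and $2$. Morita, Sakasai, and Suzuki \cite{MSS} proved that no generator is needed in degree $k$ when $3\leq k\leq n$. The analytic application requires all degrees for fixed $n$, and a long word leaves no unused letter to work with. The commutative proofs do not apply either, because they multiply vector fields by functions. We use instead a lexicographic argument with an extremal functional.

In Section 3, we prove the approximation theorem, first on homogeneous varieties and then, with its converse, on the ball. The passage from vector fields to maps follows the scheme of \cite{AL} and of Forstneri\v c and Rosay \cite{FR}. The noncommutative von Neumann inequality takes the place of compactness.

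In Section 4, we show that $\cG_n$ acts transitively on the generating $n$-tuples of any finite dimensional algebra. We also show that every polynomial automorphism is a limit of tame ones once two variables are added.

In Section 5, we show that the hypotheses are needed. For $n=2$, an invariant with no commutative analogue prevents approximation by affine maps and overshears. For all $n\geq2$, we adapt examples of Wermer \cite{We} and Wold \cite{Wo} to obtain injective maps without the Runge property.

We do not know whether, for $n=2$, every map with the Runge property is a limit of arbitrary free entire automorphisms. Approximation up to the boundary of the ball is not considered here.

\section{Free holomorphic functions with the Runge property}

In this section, we fix the notation and compare several ways of saying that the model theory passes from a noncommutative variety to its image.

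Throughout, $\cH$ is a separable infinite dimensional Hilbert space, and $B(\cH)^n$ has the norm $\|X\|:=\|\sum_i X_iX_i^*\|^{1/2}$. A tuple on another separable space is regarded as acting on $\cH$ through its infinite ampliation. Let $\PP$ be the free algebra on $Z_1,\ldots,Z_n$. The full Fock space $F^2$ is its completion for the norm $\|\cdot\|_2$ in which the words are orthonormal, and $S_i$ is left multiplication by $Z_i$.

For a formal power series $h$, let $h^{[k]}$ be its homogeneous part of degree $k$. Then $\|h^{[k]}(X)\|\leq\|h^{[k]}\|_2\|X\|^k$. The series is {\it free holomorphic on the ball} if $\sum_k r^k\|h^{[k]}\|_2<\infty$ for all $r<1$, and {\it entire} if this holds for all $r$ (see \cite{Po-hol}). For series and tuples of series, set
$$
\|h\|_r:=\sup\{\|h(X)\|:\ \|X\|\leq r\}.
$$
Since $r^k\|h^{[k]}\|_2\leq\|h(rS)1\|\leq\|h\|_r$, the algebra $H_{\bf ball}$ of free holomorphic functions on the ball is the completion of $\PP$ for the norms $\|\cdot\|_r$, $r<1$. Likewise, the entire functions are the uniform limits of polynomials on bounded sets, so entire maps can be composed. An {\it entire automorphism} is an entire $n$-tuple with an entire inverse.

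For $X,Y$ in the ball and small $H$, one has
\begin{equation}\label{block}
g\begin{pmatrix}X&H\\0&Y\end{pmatrix}=\begin{pmatrix}g(X)&\Delta g(X,Y)[H]\\0&g(Y)\end{pmatrix},
\end{equation}
where $\Delta g(X,Y)$ is linear and obeys the chain rule, and $\Delta g(X,X)$ is the derivative $Dg(X)$ (see \cite{KVV}).

Let $J$ be a proper homogeneous two-sided ideal of $\PP$, and put
$$
\cV_J^r:=\{X\in B(\cH)^n:\ \|X\|\leq r,\ q(X)=0\text{ for all }q\in J\},\qquad \cV_J:=\bigcup_{r<1}\cV_J^r.
$$
The universal model $B=(B_1,\ldots,B_n)$ is the compression of $S$ to $\cN_J:=J^\perp\subseteq F^2$. The variety algebra $\cA(\cV_J)$ is the norm closed unital algebra generated by $B$. We have $rB\in\cV_J^r$, and Popescu's von Neumann inequality (\cite{Po-var}, \cite[Theorem 5.3]{Po-II}) states that
\begin{equation}\label{vN}
\|p(X)\|\leq\|p(rB)\|,\qquad X\in\cV_J^r,
\end{equation}
for every matrix $p$ over $\PP$. If $J=\{0\}$, then $B=S$.

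For $h\in H_{\bf ball}$, set $h^\flat:=\sum_kP_{\cN_J}h^{[k]}$. Then $h^\flat=h$ on $\cV_J$ and $h(sB)1=\sum_ks^kP_{\cN_J}h^{[k]}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{ext}
\|h^\flat\|_r\leq(1-r^2/s^2)^{-1/2}\,\|h(sB)1\|,\qquad 0<r<s<1.
\end{equation}

The first lemma is a standard argument (cf. \cite{HKM}).

\begin{lemma}\label{inter}
Let $g\in H_{\bf ball}^n$ be injective on $\cV_J$. If $X,Y\in\cV_J$ and $V\in B(\cH)$ satisfy $g_i(X)V=Vg_i(Y)$ for all $i$, then $X_iV=VY_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $R:=\left(\begin{smallmatrix}I&\epsilon V\\0&I\end{smallmatrix}\right)$ and $W_i:=R^{-1}(X_i\oplus Y_i)R$. For small $\epsilon>0$, we have $W\in\cV_J$. Since $R$ commutes with $g(X\oplus Y)$, we get $g(W)=g(X\oplus Y)$. Hence $W=X\oplus Y$, which is the assertion.
\end{proof}

A bounded set $K\subset B(\cH)^n$ is {\it polynomially convex} if it contains every $T\in B(\cH)^n$ such that $\|p(T)\|\leq\sup_{X\in K}\|p(X)\|$ for all matrices $p$ over $\PP$.

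\begin{theorem}\label{runge}
Let $J$ be a proper homogeneous ideal and let $g\in H_{\bf ball}^n$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $g(rB)$ generates $\cA(\cV_J)$ as a unital Banach algebra, for every $r\in(0,1)$;
\item[(ii)] $g$ is injective on $\cV_J$, and $g(\cV_J^r)$ is polynomially convex for every $r\in(0,1)$;
\item[(iii)] $g(X)$ and $X$ have the same invariant subspaces for every $X\in\cV_J$;
\item[(iv)] the vector $1$ is cyclic for $g(rB)$, for every $r\in(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). By \eqref{vN}, the coordinates are uniform limits on $\cV_J^r$ of polynomials in $g$, so $g$ is injective. Suppose that $\|p(T)\|\leq\|p(g(rB))\|$ for all matrices $p$. Then there is a unital completely contractive homomorphism $\pi$ of $\cA(\cV_J)$ with $\pi(g_i(rB))=T_i$. The tuple $X:=r\pi(B)$ lies in $\cV_J^r$, and $g(X)=T$. In view of \eqref{vN}, this proves (ii).

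Assume (ii), and let $X\in\cV_J^r$. Every invariant subspace of $X$ is invariant under $g(X)$. Conversely, let $\cM\neq\{0\}$ be invariant under $g(X)$. After an infinite ampliation, $\cM$ is the range of an isometry $V\in B(\cH)$. The tuple $T:=V^*g(X)V$ satisfies $g(X)V=VT$. By polynomial convexity, $T=g(Y)$ with $Y\in\cV_J^r$. Lemma \ref{inter} gives $XV=VY$, so $\cM$ is invariant under $X$. (This step is modeled on the double commutant theorem of \cite{BS}.)

Since $1$ is cyclic for $rB$, (iii) implies (iv). Finally, assume (iv) and let $r<s<1$. There are polynomials $p_m$ such that $h_m:=p_m\circ g-Z_j$ satisfies $h_m(sB)1\to0$. By \eqref{ext}, $h_m(rB)\to0$ in norm, which proves (i).
\end{proof}

If these conditions hold, we say that $g$ has the {\it Runge property} on $\cV_J$. The model theory then transfers. Indeed, if $X\in\cV_J$ and $\|X\|<r<1$, then $X/r$ is a compression of $B\otimes I$ to a co-invariant subspace \cite{Po-var}, and $g(X)$ is the corresponding compression of $g(rB)\otimes I$. Invariant subspaces and intertwining operators are unchanged by $g$. Therefore the Beurling and commutant lifting theorems for $B$ hold for $g(rB)$, and the characteristic function of $X$ is a complete unitary invariant for $g(X)$. Conversely, if the Beurling theorem for $B$ describes the invariant subspaces of each $g(rB)$, then (iv) holds.

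\section{Derivations of the free algebra}

In this section, we find generators for the Lie algebra $\fD$ of derivations of $\PP$.

For $u\in\PP$, let $u\pd_j$ be the derivation which sends $Z_j$ to $u$ and the other letters to $0$. Thus $(u\pd_j)(w)$ is the sum of the results of replacing one occurrence of $Z_j$ in the word $w$ by $u$, and
\begin{equation}\label{bracket}
[u\pd_j,w\pd_i]=(u\pd_j)(w)\,\pd_i-(w\pd_i)(u)\,\pd_j.
\end{equation}
We have a grading $\fD=\bigoplus_{k\geq-1}\fD_k$, where $\fD_k$ is spanned by the derivations $w\pd_i$ with $w$ a word of length $|w|=k+1$. Note that $\fD_0\simeq\mathfrak{gl}_n(\CC)$.

\begin{proposition}\label{key}
Let $n\geq3$ and $k\geq1$. Let $N\subseteq\fD_k$ be a subspace such that $[\fD_0,N]\subseteq N$ and $[\fD_l,\fD_{k-l}]\subseteq N$ for $0<l<k$. Assume that $N$ contains those among the derivations
\begin{equation}\label{base}
Z_pZ_q\pd_1,\quad Z_pZ_1\pd_1,\quad Z_1Z_q\pd_1,\quad Z_pZ_1Z_q\pd_1,\qquad p,q\geq2,
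\end{equation}
which have degree $k$. Then $N=\fD_k$.
\end{proposition}
\begin{proof}
Suppose that $N\neq\fD_k$. Assign to $Z_{i_0}\cdots Z_{i_k}\pd_i$ the weight $i_0+\cdots+i_k-i$. The operators $\operatorname{ad}(Z_p\pd_j)$ with $p<j$ lower the weight, so all sufficiently long products of them vanish on $\fD_k$. Their ranges therefore do not span $\fD_k/N$. Hence there is a linear functional $F\neq0$ on $\fD_k$ which vanishes on $N$ and on $[Z_p\pd_j,\fD_k]$ for all $p<j$.

Order the words of length $k+1$ lexicographically, with $Z_1<\cdots<Z_n$, and write $z:=Z_n$. Let $v$ be the first word such that $F(v\pd_i)\neq0$ for some $i$. For $j>1$,
$$
[Z_1\pd_j,v\pd_1]=(Z_1\pd_j)(v)\,\pd_1-v\pd_j,
$$
and the words in $(Z_1\pd_j)(v)$ precede $v$. Thus $F(v\pd_j)=0$ for $j>1$, and so $F(v\pd_1)\neq0$.

\smallskip
{\it Step 1: two relations.} Let $a$ be a nonempty prefix of $v$. Let $t,u$ be nonempty words such that $|a|+|t|+|u|=k+2$ and $u$ does not begin with $z$. Then $F([u\pd_n,at\,\pd_i])=0$. This follows from the hypothesis on $N$ if $|u|\geq2$, and from the choice of $F$ if $|u|=1$. Replacing a letter $z$ of $a$ by $u$ produces a word which precedes $v$. Consequently, \eqref{bracket} gives
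\begin{align}
F\big(a\,(u\pd_n)(t)\,\pd_i\big)&=0&&\text{if $Z_i$ does not occur in $u$},\label{R1}\\
F\big(a\,(u\pd_n)(t)\,\pd_i\big)&=F(atu'\pd_n)&&\text{if $u=Z_iu'$ and $Z_i$ does not occur in $u'$}.\label{R2}
\end{align}

{\it Step 2: exceptional words.} We claim that $v$ has none of the following forms, where $r,s\geq0$:
\begin{enumerate}
\item[(E1)] $cz^k$, where $c$ is a letter other than $Z_1$;
\item[(E2)] $cZ_1z^r$, where $c$ is a word, possibly empty, in which $Z_1$ does not occur;
\item[(E3)] $Z_1z^sZ_1z^r$.
\end{enumerate}
When $|c|\leq1$, choose $j\in\{2,n\}$ with $Z_j\neq c$. In case (E1), $v\pd_1$ is listed in \eqref{base} if $k=1$, and equals $[z^k\pd_j,cZ_j\pd_1]\in N$ if $k\geq2$. In case (E2),
$$
v\pd_1=[c\pd_2,Z_2Z_1z^r\pd_1]\ \text{ if }|c|\geq2,\qquad
v\pd_1=[z^r\pd_j,cZ_1Z_j\pd_1]\ \text{ if }|c|\leq1,\ r\geq2,
$$
and otherwise $v\pd_1$ is listed in \eqref{base}. In case (E3),
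$$
2v\pd_1=\big[Z_1\pd_2,\ Z_2z^sZ_1z^r\pd_1+Z_1z^sZ_2z^r\pd_1+Z_2z^sZ_2z^r\pd_2\big].
$$
Each case gives $F(v\pd_1)=0$, and the claim follows.

\smallskip
{\it Step 3: the last letter different from $z$.} By (E1) and (E2), we can write $v=aZ_pz^r$ with $p<n$, $r\geq0$, and $a$ nonempty. If $p\neq1$, then \eqref{R1} with $u=Z_pz^r$ and $t=z$ gives $F(v\pd_1)=0$. Hence $p=1$. Relation \eqref{R2} with $u=Z_iz^r$ and $t=z$ shows that $F(aZ_iz^r\pd_i)=F(az^{r+1}\pd_n)$ for every $i<n$. Comparing with $i=1$, we obtain
\begin{equation}\label{nonzero}
F(aZ_iz^r\pd_i)\neq0,\qquad i=1,\ldots,n-1.
\end{equation}

{\it Step 4: the preceding letter different from $z$.} By (E2), the letter $Z_1$ occurs in $a$. Thus $a=bZ_qz^s$ with $q<n$ and $s\geq0$, and $b$ is nonempty by (E3). Since $n\geq3$, we can choose $i<n$ with $i\neq q$. Put $x:=Z_i$, $y:=Z_q$, $m:=r+s$, and
$$
\alpha_e:=F(bxz^eyz^{m-e}\pd_i)\quad(0\leq e\leq m),\qquad
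\beta_e:=F(bzxz^eyz^{m-1-e}\pd_i)\quad(0\leq e<m).
$$
We apply Step 1 four times, with the prefix $b$.

First, \eqref{R1} with $u=yz^{m-e}$ and $t=xz^{e+1}$ gives $\alpha_0+\cdots+\alpha_e=0$. Hence all $\alpha_e$ vanish.

Second, \eqref{R2} with $u=xz^eyz^{m-e}$ and $t=z$ gives
$$
F(bz^{e+1}yz^{m-e}\pd_n)=\alpha_e=0,\qquad 0\leq e\leq m.
$$

Third, \eqref{R2} with $u=xz^eyz^{m-1-e}$ and $t=z^2$ gives
$$
\alpha_e+\beta_e=F(bz^{e+2}yz^{m-1-e}\pd_n)=0,\qquad 0\leq e<m.
$$
Hence all $\beta_e$ vanish.

Finally, \eqref{R1} with $u=yz^s$ and $t=zxz^r$ gives
$$
F(byz^sxz^r\pd_i)+\sum_{e=0}^{r-1}\beta_e=0.
$$
Since $byz^s=a$, this contradicts \eqref{nonzero}.
\end{proof}

\begin{theorem}\label{gen}
Let $n\geq3$. Then
\begin{enumerate}
\item[(i)] $\fD_k=\sum_{0<l<k}[\fD_l,\fD_{k-l}]$ for every $k\geq3$;
\item[(ii)] the Lie algebra $\fD$ is generated by $\fD_{-1}$, $\fD_0$, and $Z_2Z_1Z_3\pd_1$.
\end{enumerate}
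\end{theorem}
\begin{proof}
The derivations \eqref{base} have degree at most $2$, so (i) follows from Proposition \ref{key}.

Let $\mathfrak g$ be the Lie algebra generated in (ii). Each $\mathfrak g\cap\fD_k$ is invariant under $\mathfrak{gl}_n(\CC)$, hence under $GL_n(\CC)$, and in particular under permutations of the letters. Thus $\theta:=Z_pZ_1Z_q\pd_1\in\mathfrak g$ for distinct $p,q\geq2$. We have
$$
[Z_p\pd_q,\theta]=Z_pZ_1Z_p\pd_1,\qquad[\pd_q,\theta]=Z_pZ_1\pd_1,\qquad[\pd_p,\theta]=Z_1Z_q\pd_1.
$$
Moreover, $[\pd_1,Z_pZ_1Z_q\pd_1]=Z_pZ_q\pd_1$ for all $p,q\geq2$. So $\mathfrak g$ contains all the derivations \eqref{base}. Proposition \ref{key} and induction on $k$ give $\mathfrak g\supseteq\fD_k$ for all $k$.
\end{proof}

\section{Approximation by free entire automorphisms}

In this section, we prove the free Anders\'en--Lempert theorem on homogeneous varieties and on the ball.

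We regard an entire $n$-tuple $\xi$ as a vector field on $B(\cH)^n$, and we identify a polynomial $n$-tuple with the derivation $\sum_i\xi_i\pd_i$. The bracket
$$
[\xi,\eta](X):=D\eta(X)[\xi(X)]-D\xi(X)[\eta(X)]
$$
extends \eqref{bracket}. By the Cauchy estimates, it is continuous for uniform convergence on bounded sets.

A {\it flow} is a one-parameter group $(\varphi_t)_{t\in\CC}$ of entire automorphisms such that $(t,X)\mapsto\varphi_t(X)$ is holomorphic and bounded on bounded sets. Its generator is $\frac{d}{dt}\varphi_t|_{t=0}$. Given a group $\cG$ of entire automorphisms, let $\fk(\cG)$ be the linear space of finite sums of generators of flows contained in $\cG$. Let $\fL(\cG)$ be its closure for uniform convergence on bounded sets.

\begin{lemma}\label{lie}
The space $\fL(\cG)$ is a Lie algebra. If $n\geq3$, then $\fL(\cG_n)$ contains all polynomial vector fields.
\end{lemma}
\begin{proof}
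Let $\xi,\eta$ generate flows $\varphi,\psi$ in $\cG$. For fixed $t$, the flow $s\mapsto\varphi_{-t}\circ\psi_s\circ\varphi_t$ has the generator
$$
D\varphi_{-t}(\varphi_t(X))[\eta(\varphi_t(X))]=\eta(X)+t[\xi,\eta](X)+O(t^2),
$$
where the error term is uniform on bounded sets. Hence $[\xi,\eta]\in\fL(\cG)$, and the first assertion follows by bilinearity and continuity.

The affine fields belong to $\fk(\cG_n)$. The flow of $Z_2Z_1Z_3\pd_1$ replaces $X_1$ by $\sum_k\frac{t^k}{k!}X_2^kX_1X_3^k$. For $t\neq0$, this map is conjugate to $\Lambda$ by the dilation $X_2\mapsto tX_2$, so the flow lies in $\cG_n$. Now apply Theorem \ref{gen}.
\end{proof}

\begin{lemma}\label{euler}
Let $\gamma:[0,1]\to B(\cH)^n$ be a $C^1$ curve. Assume that there are $\delta,M>0$ such that, for every $t\in[0,1]$ and $\epsilon>0$, some $\xi\in\fL(\cG)$ satisfies
$$
\|\xi(\gamma(t))-\dot\gamma(t)\|<\epsilon\quad\text{and}\quad\|\xi(Y)\|\leq M\ \text{ whenever }\|Y-\gamma(t)\|\leq3\delta.
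$$
Then $\gamma(1)$ is in the norm closure of $\{\Phi(\gamma(0)):\Phi\in\cG\}$.
\end{lemma}
\begin{proof}
Set $L:=(M+1)/\delta$ and let $0<\epsilon<\delta e^{-L}/2$. At the cost of replacing $M$ by $M+1$, we can take the fields in $\fk(\cG)$. By continuity, the Cauchy estimates, and the compactness of $[0,1]$, there is a finite set $\Xi\subset\fk(\cG)$ with the following property. For each $t$, some $\xi\in\Xi$ satisfies $\|\xi(\gamma(t))-\dot\gamma(t)\|<\epsilon$ and is $L$-Lipschitz on the ball of radius $\delta$ about $\gamma(t)$.

Write $\xi\in\Xi$ as a sum of generators, and let $\Psi_h^\xi\in\cG$ be the composition of their time $h$ maps. Then $\Psi^\xi_h(Y)=Y+h\xi(Y)+O(h^2)$, uniformly on bounded sets. Let $h=1/N$, let $\xi_m\in\Xi$ correspond to $t=mh$, and define
$$
Y_0:=\gamma(0),\qquad Y_{m+1}:=\Psi_h^{\xi_m}(Y_m),\qquad d_m:=\|Y_m-\gamma(mh)\|.
$$
We have $\gamma(t+h)=\gamma(t)+h\dot\gamma(t)+o(h)$ uniformly in $t$. Therefore, for large $N$,
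$$
d_{m+1}\leq(1+Lh)d_m+2\epsilon h\qquad\text{whenever } d_m<\delta.
$$
By induction, $d_m\leq2\epsilon mh(1+Lh)^m\leq2\epsilon e^L<\delta$ for $m\leq N$. Thus $Y_N$ is a point of the orbit within $2\epsilon e^L$ of $\gamma(1)$.
\end{proof}

\begin{theorem}\label{variety}
Let $n\geq3$, let $J$ be a proper homogeneous ideal of $\PP$, and let $g\in H_{\bf ball}^n$ have the Runge property on $\cV_J$. Then there are $\Phi_m\in\cG_n$ such that $\Phi_m\to g$ uniformly on $\cV_J^r$ for every $r<1$.
\end{theorem}
\begin{proof}
After a translation, $g(0)=0$. The Runge property implies that the linear forms $g_1^{[1]},\ldots,g_n^{[1]}$ span all linear forms modulo $J$. By adding to them suitable linear forms in $J$, we can make them a basis, and this does not change $g$ on $\cV_J$. Thus we may assume that $g^{[1]}\in\cG_n$. Define
\begin{equation}\label{isotopy}
g_t:=\sum_{k\geq1}t^{k-1}g^{[k]},\qquad 0\leq t\leq1.
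\end{equation}
Then $g_t(X)=g(tX)/t$ for $t>0$, and each $g_t$ has the Runge property on $\cV_J$.

Fix $r\in(0,1)$, and set $X:=rB$ and $\gamma(t):=g_t(X)$. By \eqref{vN}, it suffices to show that $\gamma(1)$ is in the closure of the $\cG_n$-orbit of $\gamma(0)=g^{[1]}(X)$. We verify the hypothesis of Lemma \ref{euler}.

Choose $\eta>0$ with $s:=r+5\eta<1$. The map $t\mapsto g_t$ is $C^1$ for the norm $\|\cdot\|_s$. Put $M:=1+\max_t\|\dot g_t\|_s$. Let $t_0\in[0,1]$. By the Runge property and \eqref{ext}, there is a polynomial $n$-tuple $p$ such that
$$
e_t:=(p\circ g_t-\id)^\flat\quad\text{satisfies}\quad\|e_t\|_{r+4\eta}<\eta/2
$$
for $t=t_0$, and hence for $t$ in a neighborhood $U$ of $t_0$. For $t\in U$, the tuple $p(\gamma(t))=X+e_t(X)$ has norm at most $r+\eta$. So there is $\delta>0$ such that
\begin{equation}\label{tube}
\|p(Y)\|\leq r+2\eta\quad\text{whenever } t\in U\text{ and }\|Y-\gamma(t)\|\leq3\delta.
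\end{equation}

Fix $t\in U$. By the Cauchy estimates, $e_t$ is $\frac12$-Lipschitz on the ball of radius $r+3\eta$. On the closed ball of radius $r+2\eta$, define $\psi_0:=\id$ and $\psi_{m+1}:=\id-e_t\circ\psi_m$. By induction, each $\psi_m$ is bounded by $r+3\eta$ and is a uniform limit of polynomial tuples. Hence $\dot g_t\circ\psi_m$ is bounded by $M-1$ and is also such a limit. For $W:=p(\gamma(t))$, we have
$$
\psi_{m+1}(W)-X=e_t(X)-e_t(\psi_m(W)).
$$
Thus $\psi_m(W)\to X$, and $\dot g_t(\psi_m(W))\to\dot\gamma(t)$.

Given $\epsilon>0$, we can therefore find a polynomial tuple $q$ with $\|q\|_{r+2\eta}\leq M$ and $\|q(W)-\dot\gamma(t)\|<\epsilon$. The field $\xi:=q\circ p$ lies in $\fL(\cG_n)$ by Lemma \ref{lie}. By \eqref{tube}, it has the two properties required in Lemma \ref{euler}. Finitely many sets $U$ cover $[0,1]$, so one $\delta$ serves for all $t$.
\end{proof}

For the converse on the ball, we need an operator version of the nonsingularity of injective free maps (cf. \cite{HKM}, \cite{Pa}, \cite{Ma}).

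\begin{lemma}\label{invertible}
If $g\in H_{\bf ball}^n$ is injective on $[B(\cH)^n]_1$, then $Dg(X)$ is invertible for every $X\in[B(\cH)^n]_1$.
\end{lemma}
\begin{proof}
By \eqref{block}, each $Dg(X)$ is injective. Suppose that $\|H_m\|=1$ and $Dg(X)[H_m]\to0$. Let $X'$ and $H'$ be the images of the sequences $(X)_m$ and $(H_m)_m$ in $\ell^\infty(B(\cH))/c_0(B(\cH))$. Represent the separable unital $C^*$-algebra which they generate faithfully and unitally on $\cH$. The series $\sum_kDg^{[k]}(X)[H]$ converges uniformly for $\|H\|\leq1$, so $Dg(X')[H']=0$. Since $\|X'\|<1$ and $\|H'\|=1$, this is impossible.

Thus each $Dg(X)$ is bounded below. It follows that the set where $Dg$ is invertible is open and closed in the ball. This set contains $0$, because $Dg(0)$ is given by an injective scalar $n\times n$ matrix.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq3$ and $g\in H_{\bf ball}^n$. The following statements are equivalent:
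\begin{enumerate}
\item[(i)] $g$ has the Runge property on $[B(\cH)^n]_1$;
\item[(ii)] $g$ is injective and is a limit in $H_{\bf ball}^n$ of elements of $\cG_n$;
\item[(iii)] $g$ is injective and is a limit in $H_{\bf ball}^n$ of entire automorphisms.
\end{enumerate}
Moreover, every entire automorphism is a limit of elements of $\cG_n$, uniformly on bounded sets.
\end{theorem}
\begin{proof}
Theorems \ref{runge} and \ref{variety} show that (i) implies (ii), and (ii) obviously implies (iii).

Assume that $g$ is injective and that $\Phi_m\to g$, where the $\Phi_m$ are entire automorphisms. Fix $r\in(0,1)$ and put $X:=rS$ and $A:=Dg(X)$. By Lemma \ref{invertible}, $A$ is invertible. By the Cauchy estimates, there is a closed ball about $X$ on which the maps
$$
Y\mapsto Y+A^{-1}\big(g(X)-\Phi_m(Y)\big)
$$
are $\frac12$-Lipschitz for all large $m$. They move $X$ by a distance which tends to $0$. Hence they have fixed points $Y_m\to X$. Now $Y_m=\Phi_m^{-1}(g(X))$ and $\Phi_m^{-1}$ is entire, so the entries of $Y_m$ lie in the closed unital algebra generated by $g(rS)$. This proves (i).

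If $\Phi$ is an entire automorphism and $R>0$, then $X\mapsto\Phi(RX)$ satisfies (iii). This gives the last assertion.
\end{proof}

We use two facts about Popescu's model property, both immediate from \cite[Section 1 and the proof of Lemma 2.1]{Po-II}. First, if $f$ has the model property, then its inverse $g$ is a bounded free holomorphic map of the ball, and $S_1,\ldots,S_n$ lie in the strongly closed unital algebra generated by the left multiplications by $g_1,\ldots,g_n$ on $F^2$. Second, every entire automorphism which fixes $0$ has the model property.

\begin{corollary}
Let $n\geq3$, and let $g\in H_{\bf ball}^n$ be injective with $g(0)=0$. Then $g$ is a limit of inverses of $n$-tuples with the model property if and only if it has the Runge property.
\end{corollary}
\begin{proof}
If $f$ has the model property, then the polynomials in $f^{-1}$ are dense in $F^2$ by the first fact. So $f^{-1}$ satisfies Theorem \ref{runge}(iv), and it lies in the closure of $\cG_n$. An injective limit of such maps has the Runge property by Theorem \ref{main}. Conversely, if $\Phi_m\in\cG_n$ converge to $g$, then so do $\Phi_m-\Phi_m(0)$, and the second fact applies to their inverses.
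\end{proof}

\section{Tuples of matrices and polynomial automorphisms}

In this section, we give two algebraic applications. The first is an exact statement. For polynomial automorphisms of spaces of matrix invariants, Reichstein \cite{R} proved transitivity results of this kind when the number of matrices exceeds their size, and weaker ones for $n\geq3$.

\begin{theorem}\label{matrices}
Let $n\geq3$, and let $T,T'$ be $n$-tuples of $N\times N$ matrices. Then $T'=\Phi(T)$ for some $\Phi\in\cG_n$ if and only if $T$ and $T'$ generate the same unital algebra.
\end{theorem}
\begin{proof}
Necessity is clear. Let $\cB$ be the algebra generated by $T$, and let $U\subseteq\cB^n$ be the set of generating tuples. It is Zariski open, hence connected, and it is invariant under $\cG_n$.

Let $X\in U$. The evaluation $\xi\mapsto\xi(X)$ maps the polynomial fields onto $\cB^n$. By Lemma \ref{lie}, it maps $\fk(\cG_n)$ onto a dense subspace, hence onto $\cB^n$. Choose flows $\varphi^1,\ldots,\varphi^l$ in $\cG_n$ whose generators span $\cB^n$ at $X$. Then $(t_1,\ldots,t_l)\mapsto\varphi^1_{t_1}\circ\cdots\circ\varphi^l_{t_l}(X)$ is a submersion at $0$. All orbits in $U$ are therefore open, so there is only one.
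\end{proof}

Taking direct sums, we see that $\cG_n$ carries any finite family of pairwise nonsimilar irreducible tuples to any other such family with the same sizes. Taking for $\cB$ the quotient of $\PP$ by the words of length greater than $k$, we see that every formal automorphism fixing $0$ agrees up to degree $k$ with an element of $\cG_n$.

The polynomial automorphisms are the tuples with property $(\cA)$ in \cite{Po-II}. Such an automorphism is {\it tame} if it is a composition of affine maps and shears $Z_i\mapsto Z_i+q$, where the polynomial $q$ does not involve $Z_i$. There are automorphisms which are not tame for $n=3$ \cite{U}. The next result is a stable free analogue of theorems of Anick \cite{An} and Anders\'en \cite{A}.

\begin{theorem}
Let $n\geq1$ and let $\phi$ be a polynomial automorphism in $n$ variables. Then $(\phi,Z_{n+1},Z_{n+2})$ is a limit of tame automorphisms in $n+2$ variables, uniformly on bounded sets.
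\end{theorem}
\begin{proof}
We may assume that $\phi(0)=0$ and $\phi^{[1]}=\id$. Define $\phi_t$ as in \eqref{isotopy}. The fields $\xi_t:=\dot\phi_t\circ\phi_t^{-1}$ are polynomial in $t$ and $Z$. Apply Lemma \ref{euler} and \eqref{vN} to the curves $(\phi_t,Z_{n+1},Z_{n+2})(RS)$, $R>0$, where $S$ now has $n+2$ entries. By Lemma \ref{lie}, it suffices to show that each $\xi:=\xi_t$ lies in the Lie algebra $\mathfrak t$ generated by the shear fields $q\pd_i$ in $n+2$ variables.

For tuples of matrices $X,Y$ of fixed sizes, $\det\Delta\phi_t(X,Y)$ is a polynomial without zeros, so it equals $1$. Differentiation in $t$ gives $\tr\Delta\xi(X,Y)=0$. Write $\xi=\sum c_{w,i}\,w\pd_i$ and define
$$
Q:=\sum_{w,i}c_{w,i}\sum_{w=aZ_ib}a\otimes b\ \in\ \mathcal E:=\PP\otimes\PP^{\rm op}.
$$
Then $\tr\Delta\xi(X,Y)$ is the image of $Q$ under $a\otimes b\mapsto\tr a(X)\tr b(Y)$. A polynomial whose trace vanishes on all matrix tuples is a sum of commutators. (For the tuple of $k\times k$ matrices which spells a word $w$ along a $k$-cycle, the words of length $k$ with nonzero trace are the rotations of $w$.) Hence $Q$ is a sum of commutators in $\mathcal E$.

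Put $y:=Z_{n+1}$ and $y':=Z_{n+2}$, and let $\mathcal E$ act by $(a\otimes b)\cdot y:=ayb$. For $P,P'\in\mathcal E$,
$$
[(P\cdot y')\pd_{n+1},(P'\cdot y)\pd_{n+2}]-[(P'P\cdot y')\pd_{n+1},y\pd_{n+2}]=\big((P'P-PP')\cdot y\big)\pd_{n+1}.
$$
Thus $(Q\cdot y)\pd_{n+1}\in\mathfrak t$. Since $\sum c_{w,i}[w\pd_{n+1},y\pd_i]=\xi-(Q\cdot y)\pd_{n+1}$, we conclude that $\xi\in\mathfrak t$.
\end{proof}

\section{The case $n=2$ and injective maps without the Runge property}

In this section, we show that neither the assumption $n\geq3$ nor polynomial convexity can be omitted.

An {\it overshear} is an entire automorphism $(h,Z_2,\ldots,Z_n)$ such that $Z_1$ occurs at most once in each word of $h$. The map $\Lambda$ is an example. In $\CC^2$, compositions of affine maps and overshears approximate all Runge embeddings of the ball \cite{AL}. The free analogue is false.

\begin{theorem}
Let $n=2$. The map $g:=(Z_1+\frac15Z_1^2Z_2,\ Z_2)$ has the Runge property on the ball, but it is not a limit of compositions of affine automorphisms and overshears.
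\end{theorem}
\begin{proof}
Let $T:=g(rS)$. The map $Y\mapsto T_1-\frac15Y^2T_2$ sends $\{\|Y\|\leq2\}$ into itself, is $\frac45$-Lipschitz there, and fixes $rS_1$. Its iterates at $0$ are polynomials in $T$ which converge to $rS_1$. Since $T_2=rS_2$, the map $g$ has the Runge property.

For a free holomorphic map $f$ and scalar points $\lambda,\mu\in\CC^2$, regard $\Delta f(\lambda,\mu)$ as a $2\times2$ matrix. Wherever $\Delta f(\lambda,\lambda)$ is invertible, define
$$
\omega_f(\lambda):=\Big(\frac{\pd^2}{\pd\lambda_1\pd\mu_2}-\frac{\pd^2}{\pd\lambda_2\pd\mu_1}\Big)\log\det\Delta f(\lambda,\mu)\Big|_{\mu=\lambda}.
$$
The chain rule $\Delta(f\circ\phi)(\lambda,\mu)=\Delta f(\phi(\lambda),\phi(\mu))\,\Delta\phi(\lambda,\mu)$ gives
$$
\omega_{f\circ\phi}(\lambda)=\omega_f(\phi(\lambda))\det\Delta\phi(\lambda,\lambda)+\omega_\phi(\lambda).
$$
If $f$ is affine or an overshear, then $\det\Delta f(\lambda,\mu)$ depends only on $\lambda_2$ and $\mu_2$, so $\omega_f=0$. Hence $\omega$ vanishes for all compositions of such maps.

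On the other hand, $\det\Delta g(\lambda,\mu)=1+\frac15(\lambda_1+\mu_1)\mu_2$, so $\omega_g(0)=\frac15$. Since $\omega_f(0)$ depends continuously on the coefficients of $f$ of degree at most $3$, the result follows.
\end{proof}

We remark that the infinitesimal form of $\omega_f(0)$ is the skew part of the degree two invariant of \cite{MSS}.

For $n\geq4$, Wermer's example \cite{We} has an explicit free version. Let
$$
G(x,w,t,t'):=(x,\ xw+t,\ wx+t',\ wxw+wt+t'w-w).
$$
If $y,y'$ denote the second and third entries, then the fourth is $wy+y'w-wxw-w$. So if two points $(x,w_j,t_j,t_j')$, $j=1,2$, have the same image, then $h:=w_1-w_2$ satisfies $h=ht_1+t_2'h$. This forces $h=0$ when $\|t_1\|,\|t_2'\|<\frac12$. Hence
$$
g(X):=\big(G(2X_1,2X_2,X_3/2,X_4/2),X_5,\ldots,X_n\big)
$$
is injective on the ball. For $|\zeta|=1$, it sends $(\zeta/2,\bar\zeta/2,0,\ldots,0)$ to $(\zeta,1,1,0,\ldots,0)$. Since $\bar\zeta$ is not a uniform limit of polynomials in $\zeta$, the map $g$ does not have the Runge property. The next theorem covers the remaining dimensions as well.

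\begin{theorem}
For every $n\geq2$, there is an injective $g\in H_{\bf ball}^n$ without the Runge property.
\end{theorem}
\begin{proof}
We use two results from complex analysis. Write $\CC^*:=\CC\setminus\{0\}$. By \cite{Wo}, there is a biholomorphism $\phi$ of $\CC^2$ onto a domain $\Omega\subset\CC^*\times\CC$ which is Runge in $\CC^*\times\CC$ but not in $\CC^2$. Next, suppose that a vector field on a complex manifold lies in the Lie algebra generated by some complete holomorphic fields, and that its flow exists up to time $\tau$ on a compact set. Then its time $\tau$ map is a uniform limit on that set of compositions of flow maps of those fields (\cite{FR}, \cite[Section 4.8]{F}).

Let $(z,w)$ be the coordinates on $\CC^*\times\CC$. The algebra $\CC[z,z^{-1},w]$ is dense in the holomorphic functions on $\Omega$, while $\CC[z,w]$ is not. Hence there is a closed ball about $0$ whose image $K$ under $\phi$ is such that $1/z$ is not a uniform limit of polynomials on $K$.

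Put $\theta:=z\pd_z$, and consider the complete fields $z^k\pd_w$, $z^kw\pd_w$, and $w^l\theta$, where $k\in\mathbb Z$ and $l\geq0$. We have
\begin{gather*}
[z^k\pd_w,w^{l+1}\theta]=(l+1)z^kw^l\theta-kz^kw^{l+1}\pd_w,\qquad
[z^kw\pd_w,w^l\theta]=lz^kw^l\theta-kz^kw^{l+1}\pd_w,\\
[z^{-1}\pd_w,zw^{l+1}\pd_w]=(l+1)w^l\pd_w.
\end{gather*}
So these fields generate all fields with coefficients in $\CC[z,z^{-1},w]$. Their flows are
\begin{equation}\label{flows}
(z,w)\mapsto(z,w+tz^k),\qquad(z,e^{tz^k}w),\qquad(e^{tw^l}z,w).
\end{equation}

Let $a:=\phi(0)$ and $\rho:=|a_1|>0$. The flow $\phi(e^{-t}\phi^{-1}(\cdot))$, $t\geq0$, maps $K$ into itself and contracts it to $a$. Approximate its generator, on a neighborhood of $K$, by fields with coefficients in $\CC[z,z^{-1},w]$. We obtain a composition $\psi$ of maps \eqref{flows} such that $\psi(K)$ lies within distance $\rho/2$ of $a$.

In any unital Banach algebra, and in $H_{\bf ball}$, the formulas \eqref{flows} define bijections of the set of pairs $(z,w)$ with $z$ invertible. The element $a_1+\rho Z_1$ is invertible in $H_{\bf ball}$. We can therefore use these formulas to define
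$$
(g_1,g_2):=\psi^{-1}(a_1+\rho Z_1,\ a_2+\rho Z_2),\qquad g_i:=Z_i\quad(i\geq3).
$$
Then $g$ is injective on $[B(\cH)^n]_1$, and $g_1$ is invertible in $H_{\bf ball}$. The image under $g$ of the scalar points of norm at most $\frac12$ contains $K\times\{0\}$. If $g$ had the Runge property, then $g_1^{-1}$ would be a limit of polynomials in $g$ for the norm $\|\cdot\|_{1/2}$. Hence $1/z$ would be a uniform limit of polynomials on $K$, a contradiction.
\end{proof}

\end{document}
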